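\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.06in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dup}{\overline{D}^{\,p}}
\newcommand{\Dlo}{\underline{D}^{\,p}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

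\title{A necessary and sufficient condition\\ for the fractional It\^o formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-integer $p>1$ we determine exactly which functions satisfy the change of variable formula of Cont and Jin for paths with $p$-th variation. In any dimension, and along any partition sequence which admits non-constant paths, the formula holds for all paths with occupation measure $\mu$ if and only if the function is locally $C^p$ and its singular set is $\mu$-null. The mere existence of the pathwise integrals is equivalent to the same condition. We also describe all It\^o remainder terms that can occur. For $d$-dimensional fractional Brownian motion with Hurst index $1/p$, along uniform partitions, we show that the formula holds almost surely for all $C^s$ functions at once if and only if $s>\lfloor p\rfloor+(p-\lfloor p\rfloor)\min(1,d/p)$.
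\end{abstract}

\tableofcontents

\newpage
F\"ollmer \cite{follmer} showed that It\^o's formula is a statement about individual paths: it only needs the sums of squared increments to converge along a sequence of partitions $\pi$. Cont and Perkowski \cite{CP} replaced squares by $p$-th powers, for even $p$. Cont and Jin \cite{CJ} treated $p=m+\alpha$, with $m\geq1$ an integer and $0<\alpha<1$, and found that the It\^o term is then usually absent:
\begin{equation}\label{eq.ito}
f(S(t))=f(S(0))+\int_0^t\nabla f(S)\,dS,
\end{equation}
the integral being a limit of compensated Riemann sums of order $m$.

Their main theorem \cite[Theorem 2.7]{CJ}\footnote{Numbers refer to the 2021 arXiv version of \cite{CJ}. The proof there uses the local $C^p$ norm of $f$, so we count $f\in C^p_\loc$ among the hypotheses.} proves \eqref{eq.ito} for scalar paths and $f\in C^p_\loc$ under three assumptions. The occupation measure $\mu_S$ of the path has no atoms; $f$ has a local fractional derivative of order $p$ at every point; and the Caputo derivative of $f$ is jointly continuous near the diagonal, away from a locally finite set. They extend this to limits of such functions in H\"older norm, and to functions whose singularities lie in a closed $\mu_S$-null set \cite[Theorems 2.14, 2.21, 5.5]{CJ}. They also give one example with a non-zero remainder, in which $\mu_S$ is a point mass, and a representation of the remainder under an additional convergence hypothesis \cite[Example 2.9, Theorem 2.12]{CJ}. These sufficient conditions are used in \cite{cont2026,DKL}, and Das and Esser \cite{DE} obtain a partition-independent formula at orders strictly above $p$. We know of no necessary condition in the literature.

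We give a criterion which resembles Lebesgue's criterion for Riemann integrability. Let $\Sigma_f$ be the set of points $x$ such that the $\alpha$-H\"older seminorm of $\nabla^mf$ on a ball centred at $x$ does not tend to zero with the radius. For $f\in C^m(\R^d)$ and any compactly supported finite measure $\mu$, we prove in Theorem \ref{thm.main} that
\[
\eqref{eq.ito}\text{ holds for all }S\in V_p(\pi)\text{ with }\mu_S=\mu
\quad\Longleftrightarrow\quad f\in C^p_\loc\ \text{ and }\ \mu(\Sigma_f)=0 .
\]
When the condition fails, the integral itself fails to exist for one of these paths. For the paths of \cite[Theorem 2.7]{CJ} the exact condition is therefore that $f\in C^p_\loc$ and $\Sigma_f$ is countable. We deduce that the joint continuity assumption can be deleted from that theorem. For arbitrary $f\in C^p_\loc$ we identify all possible remainders: their densities with respect to $d[S]^p$ lie between a lower and an upper fractional derivative of $f$, and every such density occurs.

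Sufficiency is a short refinement of the localization argument of \cite{CJ}. The main work is the converse, which needs paths with prescribed increments along a partition sequence over which we have no control. The constructions in \cite{MS,CD} use Schauder expansions along refining partitions, while \cite{DOS} and the examples of \cite{CJ} adapt the partitions to the path. Like those examples, our paths zigzag near a Cantor set. The additional device is to create and remove jumps in small groups, at places which the partitions have not yet reached.

For a particular path the formula may hold for more functions. We find the exact H\"older threshold for fractional Brownian motion along uniform partitions (Theorem \ref{thm.fbm}): in dimension $d<p$ the exponent $\alpha$ improves to $\alpha d/p$, and for $d>p$ it does not improve. Here one null set serves all functions, as a pathwise calculus requires. Convergence in probability for a fixed integrand is a different question, and can hold under weaker regularity; see Matsuda and Perkowski \cite{MP}. For $p=2$, pathwise formulas for Sobolev functions are given in \cite{DOS,AC}.

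\paragraph{Outline}
Section \ref{sec.prelim} fixes notation and introduces the singular set and the lower and upper fractional derivatives. Section \ref{sec.main} contains the criterion, the description of the remainder, and the construction of paths. Section \ref{sec.fbm} treats fractional Brownian motion.

\section{Preliminaries}\label{sec.prelim}

Throughout, $p>1$ is not an integer, $m=\lfloor p\rfloor$ and $\alpha=p-m$. We write $U(x,r)$ for an open ball in $\R^d$. Positive constants $c,C$ may change from line to line.

\subsection{Paths with $p$-th variation and compensated sums}

Let $\pi=(\pi_n)$ be a sequence of finite partitions of $[0,T]$, and let $\osc(S,\pi_n)$ be the largest oscillation of a path $S$ on an interval of $\pi_n$. For a function $\Phi(x,y)$ vanishing on the diagonal, put
\[
\Phi_n(S;t)=\sum_{[u,u']\in\pi_n}\Phi\big(S(u\wedge t),S(u'\wedge t)\big).
\]

\begin{definition}[\cite{CP,CJ}]
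A path $S\in C([0,T],\R^d)$ belongs to $V_p(\pi)$ if $\osc(S,\pi_n)\to0$ and, for every unit vector $w$ and $\Phi(x,y)=|w\cdot(y-x)|^p$, the sums $\Phi_n(S;\cdot)$ converge pointwise to a continuous function.
\end{definition}

Averaging over $w$, by dominated convergence, gives the same property for $\Phi(x,y)=|y-x|^p$. We denote this limit by $[S]^p$. By \cite[Lemma 1.3]{CP}, the measures $\mu^n=\sum_{[u,u']\in\pi_n}|S(u')-S(u)|^p\delta_u$ converge weakly to the atomless measure $d[S]^p$. The \emph{occupation measure} of $S$ is
\[
\mu_S(A)=\int_0^T\1_A(S(t))\,d[S]^p(t).
\]

For $f\in C^m(\R^d)$ the compensated Riemann sum is
\[
\Lambda_n(f;t)=\sum_{[u,u']\in\pi_n}\sum_{k=1}^m\frac1{k!}\big\langle\nabla^kf(S(u\wedge t)),(S(u'\wedge t)-S(u\wedge t))^{\otimes k}\big\rangle .
\]
The error $\cR_n(f;t)=f(S(t))-f(S(0))-\Lambda_n(f;t)$ equals $\Phi_n(S;t)$ when $\Phi$ is the Taylor remainder
\[
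R_f(x,y)=f(y)-\sum_{k=0}^m\frac1{k!}\big\langle\nabla^kf(x),(y-x)^{\otimes k}\big\rangle .
\]
We say that \emph{\eqref{eq.ito} holds} if $\cR_n(f;\cdot)\to0$ uniformly on $[0,T]$.

\subsection{The singular set and extreme fractional derivatives}

Let $m<s<m+1$, and let $[\,\cdot\,]_{\gamma,U}$ denote the $\gamma$-H\"older seminorm on $U$. For $f\in C^m(\R^d)$ define
\[
\omega^s_f(x)=\lim_{r\downarrow0}\,[\nabla^mf]_{s-m,U(x,r)}\in[0,\infty],\qquad
\Sigma^s_f=\{\omega^s_f>0\},\qquad
G^s_f(x,y)=\frac{R_f(x,y)}{|y-x|^s}\quad(x\neq y).
\]
We omit the superscript when $s=p$. The function $\omega_f^s$ is upper semicontinuous, and $f\in C^s_\loc$ means that it is finite everywhere. The space $C^s_b$ is defined by the norm $\|f\|_{C^s}=\sum_{k\le m}\|\nabla^kf\|_\infty+[\nabla^mf]_{s-m,\R^d}$.

\begin{lemma}\label{lem.taylor}
For $f\in C^m(\R^d)$ and a constant $C$ depending only on $s$ and $d$,
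\[
C^{-1}\sup_{y\neq z\in U(x,r)}|G^s_f(y,z)|\le[\nabla^mf]_{s-m,U(x,r)}\le C\sup_{y\ne z\in U(x,3r)}|G^s_f(y,z)| .
\]
\end{lemma}
\begin{proof}
The first inequality is Taylor's formula, and the second is its classical converse. Call the last supremum $M$, let $y,z\in U(x,r)$ and put $\rho=|y-z|$. The function $R_f(z,\cdot)-R_f(y,\cdot)$ is a polynomial of degree at most $m$, bounded by $CM\rho^s$ on $U(y,\rho)$. By scaling and equivalence of norms, its $m$-th derivative $\nabla^mf(y)-\nabla^mf(z)$ has norm at most $CM\rho^{s-m}$.
\end{proof}

The quotient $G_f$ appears in \cite{CJ}. We use its extreme limits.

\begin{definition}
For $f\in C^p_\loc$, the lower and upper derivatives of order $p$ are
\[
\Dlo f(x)=\liminf_{a,b\to x,\ a\ne b}G_f(a,b),\qquad \Dup f(x)=\limsup_{a,b\to x,\ a\ne b}G_f(a,b).
\]
We denote by $\cK_f(x)$ the set of limit points of $\big(G_f(a,b),\frac{b-a}{|b-a|}\big)$ as $a,b\to x$ with $a\neq b$.
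\end{definition}

Both derivatives are semicontinuous and locally bounded, and $\cK_f$ has a closed graph. By Lemma \ref{lem.taylor},
\begin{equation}\label{eq.sigma}
x\notin\Sigma_f\quad\Longleftrightarrow\quad\Dlo f(x)=\Dup f(x)=0 .
\end{equation}
The next lemma is where the fractional case differs from the integer case.

\begin{lemma}\label{lem.star}
Let $f\in C^p_\loc$. If $(\theta,v)\in\cK_f(x)$ and $0\le c\le1$, then $(c\theta,v)\in\cK_f(x)$. Consequently $\Dlo f\le0\le\Dup f$, and each $\theta\in[\Dlo f(x),\Dup f(x)]$ is the first coordinate of a point of $\cK_f(x)$.
\end{lemma}
\begin{proof}
Let the pairs $(a_i,b_i)$ give the limit $(\theta,v)$, and put $z_i=b_i-a_i$. Fix a ball $U$ centred at $x$ and a smooth probability density $\rho$ supported in $U$. The function $F(z)=\int f(y+z)\rho(y)\,dy$ is smooth, so
\[
\int G_f(y,y+z_i)\rho(y)\,dy=|z_i|^{-p}R_F(0,z_i)=O(|z_i|^{m+1-p})\longrightarrow0 .
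\]
The range of $y\mapsto G_f(y,y+z_i)$ on $U$ is an interval. It contains this average and, for large $i$, also $G_f(a_i,b_i)$. Hence there are $y_i\in U$ with $G_f(y_i,y_i+z_i)\to c\theta$. Shrinking $U$ proves the first assertion. The others follow by applying it to $\theta=\Dlo f(x)$ and $\theta=\Dup f(x)$, which occur in $\cK_f(x)$ by compactness of the sphere.
\end{proof}

\subsection{Dyadic decomposition}\label{sec.LP}

Fix a real Schwartz function $\varphi$ with $\hat\varphi=1$ on $\{|\xi|\le1\}$ and $\hat\varphi=0$ on $\{|\xi|\ge2\}$. Put $\varphi_j=2^{jd}\varphi(2^j\cdot)$, $Q_0f=\varphi*f$, and $Q_jf=(\varphi_j-\varphi_{j-1})*f$ for $j\ge1$. The spectrum of $Q_jf$ lies in $A_j$, where $A_0=\{|\xi|\le2\}$ and $A_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\geq 1$. All moments of $\tilde\varphi=\varphi_0-\varphi_{-1}$ vanish, so for $f\in C^s_b$
\begin{equation}\label{eq.Qj}
Q_jf(x)=\int\tilde\varphi(y)\,R_f(x,x-2^{-j}y)\,dy\qquad(j\ge1).
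\end{equation}
We use two standard facts. If $\|f\|_{C^s}\le1$, then $f=\sum_jQ_jf$ in $C^m_b$, and $u_j=Q_jf$ satisfies
\begin{equation}\label{eq.LP}
\|\nabla^ku_j\|_\infty\le C2^{j(k-s)},\qquad0\le k\le m+1 .
\end{equation}
Conversely, any series $\sum_ju_j$ satisfying \eqref{eq.LP} converges in $C^m_b$ to an element of $C^s_b$.

\section{The fractional It\^o formula}\label{sec.main}

\subsection{A necessary and sufficient condition}

Our only assumption on the partitions is the following.

\begin{assumption}\label{ass.pi}
Some non-constant continuous path $Y$ satisfies $\osc(Y,\pi_n)\to0$.
\end{assumption}

It holds whenever the mesh tends to zero. If it fails, $V_p(\pi)$ contains only constants.

\begin{theorem}\label{thm.main}
Let $\pi$ satisfy Assumption \ref{ass.pi}, let $f\in C^m(\R^d)$, and let $\mu$ be a finite measure on $\R^d$ with compact support. The following are equivalent.
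\begin{enumerate}[(a)]
\item The sequence $\Lambda_n(f;T)$ converges for every $S\in V_p(\pi)$ with $\mu_S=\mu$.
\item Formula \eqref{eq.ito} holds for every $S\in V_p(\pi)$ with $\mu_S=\mu$.
\item $f\in C^p_\loc$ and $\mu(\Sigma_f)=0$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec.remainder}. We first draw some consequences.

\begin{corollary}
Let $\pi$ satisfy Assumption \ref{ass.pi} and let $f\in C^m(\R^d)$. Formula \eqref{eq.ito} holds
\begin{enumerate}[(i)]
\item for all $S\in V_p(\pi)$ if and only if $\Sigma_f=\emptyset$;
\item for all $S\in V_p(\pi)$ with atomless $\mu_S$ if and only if $f\in C^p_\loc$ and $\Sigma_f$ is countable;
\item for all $S\in V_p(\pi)$ with absolutely continuous $\mu_S$ if and only if $f\in C^p_\loc$ and $\Sigma_f$ is Lebesgue-null.
\end{enumerate}
\end{corollary}
\begin{proof}
The set $\Sigma_f$ is a countable union of compact sets. If it is uncountable, it therefore contains a Cantor set, which carries an atomless probability measure. If it is non-empty it carries a point mass, and if it is not Lebesgue-null it contains a compact set of positive Lebesgue measure. Both directions now follow from Theorem \ref{thm.main}.
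\end{proof}

Let $d=1$, and let $I^\beta$ be the Riemann--Liouville integral of order $\beta$ with base point $a$. With $g=f^{(m)}-f^{(m)}(a)$ we have $R_f(a,\cdot)=I^mg$, so the Caputo derivative of order $p$ is $C^p_{a+}f=(I^{1-\alpha}g)'$. As in \cite{CJ}, the local fractional derivative $f^{(p+)}(a)$ exists if $C^p_{a+}f$ exists on an interval $(a,a+\delta)$ and has a finite limit at $a$. The next result removes the joint continuity hypothesis \cite[Assumption 2.3]{CJ} from \cite[Theorem 2.7]{CJ}.

\begin{corollary}
Let $d=1$, $f\in C^p_\loc$, and let $S\in V_p(\pi)$ have an atomless occupation measure. If $f^{(p+)}$ exists $\mu_S$-almost everywhere, then \eqref{eq.ito} holds.
\end{corollary}
\begin{proof}
Suppose that $\ell=f^{(p+)}(a)$ exists. Given $\varepsilon>0$, the function $u=C^p_{a+}f$ satisfies $|u-\ell|\le\varepsilon$ on some interval $(a,a+\delta)$. There $I^{1-\alpha}g$ is Lipschitz, so $I^{1-\alpha}g=I^1u$. Applying $I^\alpha$ and differentiating gives $g=I^\alpha\ell+I^\alpha(u-\ell)$. The first term is smooth on $(a,a+\delta)$. The second has $\alpha$-H\"older seminorm at most $2\varepsilon/\Gamma(1+\alpha)$. Hence $\omega_f\le2\varepsilon/\Gamma(1+\alpha)$ on $(a,a+\delta)$.

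It follows that, for each $k$, every point of $\{\omega_f\ge1/k\}$ at which $f^{(p+)}$ exists is isolated from the right in that set. There are only countably many such points. Thus $\mu_S(\Sigma_f)=0$, and Theorem \ref{thm.main} applies.
\end{proof}

\begin{example}
A pointwise Taylor expansion cannot replace condition (c). Let $F\subset[0,1]$ be a Cantor set of positive Lebesgue measure, whose bounded gaps have midpoints $x_k$ and lengths $\ell_k$. Take $0\ne\phi\in C_c^\infty(-1,1)$, put $r_k=\ell_k^2/4$, and let $f(x)=\sum_kr_k^p\phi((x-x_k)/r_k)$. Then $f\in C^p_b$, $f$ is smooth off $F$, and $|f(y)|\le C\operatorname{dist}(y,F)^{2p}$. So $R_f(x,y)=o(|y-x|^p)$ as $y\to x$, for \emph{every} $x$. But all the bumps have the same H\"older seminorm, so $\Sigma_f=F$. Hence the compensated sums diverge for some path with occupation density $\1_F$.
\end{example}

\subsection{The possible remainder terms}\label{sec.remainder}

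\begin{theorem}\label{thm.upper}
Let $f\in C^p_\loc$ and $S\in V_p(\pi)$. Every subsequence of $\Lambda_n(f;\cdot)$ has a uniformly convergent subsequence. Each limit $\Lambda$ satisfies
\[
f(S(t))=f(S(0))+\Lambda(t)+\int_0^t\theta\,d[S]^p,\qquad\text{where}\quad\Dlo f(S)\le\theta\le\Dup f(S)\quad d[S]^p\text{-a.e.}
\]
\end{theorem}
\begin{proof}
Let $\sigma^n=\sum_{[u,u']\in\pi_n}R_f(S(u),S(u'))\delta_u$, and let $M$ bound $|G_f|$ on the range of $S$. The measures $M\mu^n\pm\sigma^n$ are positive. So any subsequence has a further subsequence along which $\sigma^n$ converges weakly to $\theta\,d[S]^p$, with $|\theta|\le M$. The limits of $\mu^n$ and $M\mu^n+\sigma^n$ are atomless, so their distribution functions converge uniformly. Since $|\cR_n(f;t)-\sigma^n([0,t])|\le2M\osc(S,\pi_n)^p$, we obtain $\cR_n(f;t)\to\int_0^t\theta\,d[S]^p$ uniformly.

Let $U$ be an open ball and let $M_U$ be the supremum of $G_f$ over pairs in $U$. If $I\subset S^{-1}(U)$ is a compact interval, then $\sigma^n(I)\le M_U\mu^n(I)$ for large $n$. Hence $\theta\le M_U$ almost everywhere on $S^{-1}(U)$. Using all balls with rational centre and radius gives $\theta\le\Dup f(S)$. The lower bound follows by considering $-f$.
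\end{proof}

We now show that there is no other constraint on $\theta$. A \emph{clock} is a continuous non-decreasing surjection $\lambda:[0,T]\to[0,1]$. Let $X\in C([0,1],\R^d)$, and let $\nu$ be a finite atomless measure on $[0,1]$. We say that $S\in V_p(\pi)$ \emph{follows} $(X,\nu)$ with clock $\lambda$ if
\[
[S]^p(t)=\nu([0,\lambda(t)])\quad\text{for all }t,\qquad S=X\circ\lambda\quad d[S]^p\text{-a.e.}
\]
In this case $\mu_S$ is the image measure $X_*\nu$.

\begin{theorem}\label{thm.real}
Let $\pi$ satisfy Assumption \ref{ass.pi}, and let $(X,\nu)$ be as above.
\begin{enumerate}[(i)]
\item Let $f\in C^p_\loc$, and let $\theta$ be a Borel function on $[0,1]$ with $\Dlo f(X)\le\theta\le\Dup f(X)$. There is a path $S\in V_p(\pi)$, following $(X,\nu)$ with some clock $\lambda$, for which $\Lambda_n(f;\cdot)$ converges uniformly and
\[
f(S(t))=f(S(0))+\int_0^t\nabla f(S)\,dS+\int_0^t\theta\circ\lambda\;d[S]^p .
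\]
\item For the same $f$ and $\theta$, there is a path following $(X,\nu)$ for which both $0$ and $\int\theta\,d\nu$ are limit points of $\cR_n(f;T)$.
\item If $f\in C^m$ and $\omega_f=\infty$ at some point of $X([0,1])$, there is a path following $(X,\nu)$ for which $\cR_n(f;T)$ is unbounded.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec.construction}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Theorem \ref{thm.upper} and \eqref{eq.sigma} show that (c) implies (b), and (b) clearly implies (a).

Suppose that (c) fails. Take a closed cube $Q$ which contains the support of $\mu$, and also a point where $\omega_f=\infty$ if there is one. Let $(X,X'):[0,1]\to Q\times[0,1]$ be a continuous surjection. The map sending each point of $Q\times[0,1]$ to its smallest preimage is lower semicontinuous and injective. Let $\nu$ be the image of $\mu\otimes\mathrm{Leb}$ under this map. Then $\nu$ is atomless and $X_*\nu=\mu$.

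If $f\notin C^p_\loc$, Theorem \ref{thm.real}(iii) shows that (a) fails. Otherwise $\mu(\Sigma_f)>0$. By \eqref{eq.sigma} and Lemma \ref{lem.star}, one of the functions $\theta=\Dlo f(X)$ and $\theta=\Dup f(X)$ has $\int\theta\,d\nu\ne0$. Then (a) fails by Theorem \ref{thm.real}(ii).
\end{proof}

\begin{remark}
Let $f\in C^p_\loc$. With the pair $(X,\nu)$ just constructed, Theorems \ref{thm.upper} and \ref{thm.real}(i) show that the values of $\lim_n\cR_n(f;T)$, over the paths with $\mu_S=\mu$ for which the limit exists, form exactly the interval $[\int\Dlo f\,d\mu,\int\Dup f\,d\mu]$. This interval contains $0$. So the remainder is determined by $f$ and $\mu_S$ only when it vanishes, in contrast with the case of even $p$.
\end{remark}

\subsection{Construction of paths along a given partition sequence}\label{sec.construction}

Number the closed dyadic intervals so that $J_1=[0,1]$ and $J_{2j},J_{2j+1}$ are the left and right halves of $J_j$. For each $l$ the intervals $J_l,\dots,J_{2l-1}$ tile $[0,1]$, and these tilings refine as $l$ increases. Suppose that for each $j$ we have chosen
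\begin{equation}\label{eq.data}
s_j\in J_j,\qquad\text{and points }a_j\ne b_j\text{ at distance at most }j^{-2}\text{ from }X(s_j).
\end{equation}
Put $N_j=\lceil(\nu(J_j)+j^{-2})|b_j-a_j|^{-p}\rceil$ and $e_j=N_j|b_j-a_j|^p$. Then
\begin{equation}\label{eq.ej}
j^{-2}\le e_j-\nu(J_j)\le Cj^{-2},
\end{equation}
and $e_j\to0$ because $\nu$ is atomless.

Given $f\in C^m$, let $\mathcal P$ be the family consisting of $R_f$, of $|y-x|^p$, and of $|w\cdot(y-x)|^p$ for all unit vectors $w$. For $\Phi\in\mathcal P$ write
\[
\Phi[j]=\frac{\Phi(a_j,b_j)}{|b_j-a_j|^p},\qquad g_l^\Phi=\sum_{j=l}^{2l-1}\Phi[j]\,\1_{J_j}.
\]

\begin{lemma}\label{lem.construction}
Suppose that the mesh of $\pi_n$ tends to zero. There are a continuous path $S$, a clock $\lambda$ with $S=X\circ\lambda$ on the support of $d\lambda$, and integers $n_1<n_2<\cdots$, such that the following holds for every $\Phi\in\mathcal P$.
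\begin{enumerate}[(a)]
\item $\big|\Phi_{n_l}(S;T)-\sum_{j=l}^{2l-1}e_j\Phi[j]\big|\le1/l$ for all $l$.
\item If $\Phi(x,y)/|y-x|^p$ is bounded on bounded sets and $g^\Phi_l\to g$ in $L^1(\nu)$, then $\Phi_n(S;t)\to\int_0^{\lambda(t)}g\,d\nu$ uniformly in $t$, along the whole sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: paths with jumps.} Let $Y$ be right-continuous and piecewise affine, with finitely many pieces, and suppose that no jump time lies in the countable set $\bigcup_n\pi_n$. Then
\begin{equation}\label{eq.jumps}
\sup_{\Phi\in\mathcal P}\ \max_{t\in\pi_n}\Big|\Phi_n(Y;t)-\sum_{0<u\le t}\Phi(Y(u-),Y(u))\Big|\longrightarrow0 .
\end{equation}
Indeed, the terms from intervals containing a jump converge, because $\mathcal P$ is equicontinuous on bounded sets. The other terms have vanishing sum, because $Y$ has bounded variation and $\sup_{\Phi}|\Phi(x,y)|=o(|y-x|)$ uniformly on bounded sets. Here we use $p>1$ and $m\ge1$.

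\emph{Step 2: the induction.} Put $c_1=a_1$ and $c_j=a_{\lfloor j/2\rfloor}$ for $j\geq2$. A \emph{$j$-comb} on a compact interval $I_j$ is a path as in Step 1 which does the following, in order:
\begin{itemize}
\item it moves affinely from $c_j$ to $a_j$;
\item $N_j$ times, it jumps from $a_j$ to $b_j$ and returns affinely to $a_j$ (the \emph{zigzag});
\item it stays at $a_j$ on an open interval $P_j$;
\item it returns affinely to $c_j$.
\end{itemize}
Let $Y_1$ be a $1$-comb on $I_1=[0,T]$. Suppose that $Y_l$ has been defined, that it is a $j$-comb on $I_j$ for $l\le j<2l$, that these intervals are disjoint, and that $Y_l$ has no other jumps. Choose $n_l>n_{l-1}$ (with $n_0=0$) such that the left side of \eqref{eq.jumps} for $Y=Y_l$ is at most $1/l$ for \emph{all} $n\ge n_l$. Let $F_l$ be the finite set $\pi_1\cup\dots\cup\pi_{n_l}$. We obtain $Y_{l+1}$ from $Y_l$ by two changes inside $I_l$.
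\begin{itemize}
\item For each jump time $u\in I_l$, take an interval $[u,u+\delta]$ which avoids $F_l$ and ends before the return to $a_l$ is completed. On it, replace $Y_l$ by the affine path from $a_l$ to $Y_l(u+\delta)$.
\item Take disjoint compact intervals $I_{2l},I_{2l+1}\subset P_l\setminus F_l$, in this order, with positive lengths at most $|I_l|/2$. Insert a $2l$-comb and a $(2l+1)$-comb on them.
\end{itemize}
Then $Y_{l+1}$ satisfies the induction hypothesis, and $Y_{l+1}=Y_l$ on $F_l$.

\emph{Step 3: the limit.} Let $l'\ge l$. Outside $I_l\cup\dots\cup I_{2l-1}$ we have $Y_{l'}=Y_l$. On $I_j$, for $l\le j<2l$, the values of $Y_{l'}$ lie in the convex hull of $c_j$ and the points $a_i,b_i$ with $J_i\subset J_j$. By \eqref{eq.data} and the continuity of $X$, the union of this hull and $X(J_j)$ has diameter tending to zero as $j\to\infty$. So $Y_l$ converges uniformly to a path $S$. The largest jump of $Y_l$ tends to zero, so $S$ is continuous.

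Let $\lambda$ be the distribution function of the probability measure which gives mass $|J_j|$ to every $I_j$. It is a clock, and $\lambda(I_j)=J_j$. A point $t$ in the support of $d\lambda$ lies in infinitely many $I_j$, so $S(t)=X(\lambda(t))$ by the diameter bound. Finally,
\begin{equation}\label{eq.frozen}
S=Y_l\ \text{ on }\pi_n\qquad\text{whenever }n\le n_l .
\end{equation}
Taking $n=n_l$ proves (a).

\emph{Step 4: the intermediate partitions.} Write $\|Y\|_{p,I}$ for the usual $p$-variation seminorm on $I$, defined by a supremum over all partitions. We claim that
\begin{equation}\label{eq.pvar}
\|Y_l\|_{p,I_l}+\|Y_{l+1}\|_{p,I_l}\longrightarrow0 .
\end{equation}
On $I_l$, each of the two paths is a concatenation of a bounded number of pieces, of two kinds, with $j\in\{l,2l,2l+1\}$. A piece of the first kind is affine, with increment of size $0$ or $|a_j-c_j|=o(1)$. A piece of the second kind is a zigzag, possibly with its jumps removed. It has oscillation at most $|b_j-a_j|$ and total variation at most $2N_j|b_j-a_j|$, so the $p$-th power of its seminorm is at most $2e_j=o(1)$. The seminorm is subadditive under concatenation, and \eqref{eq.pvar} follows.

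Now let $\Phi$ be as in (b), $n_l\le n<n_{l+1}$ and $t\in\pi_n$. All errors below are uniform in such $n$ and $t$ as $l\to\infty$. By \eqref{eq.frozen}, $\Phi_n(S;t)=\Phi_n(Y_{l+1};t)$. This sum differs from $\Phi_n(Y_l;t)$ only through intervals of $\pi_n$ with an endpoint in $I_l$. Those contained in $I_l$ contribute $o(1)$ to either sum, by \eqref{eq.pvar}. There are at most two others, and they contribute $o(1)$ because $Y_l\to S$ uniformly and $\osc(S,\pi_n)\to0$. By the choice of $n_l$,
\[
\Phi_n(S;t)=\sum_{0<u\le t}\Phi(Y_l(u-),Y_l(u))+o(1).
\]
Consider $l\le j<2l$. If $I_j\subset[0,t]$, the $j$-comb contributes $e_j\Phi[j]$ to this sum, and $J_j\subset[0,\lambda(t)]$. If $I_j\subset(t,T]$, it contributes nothing, and $J_j\subset[\lambda(t),1]$. At most one $j$ remains, and it contributes $O(e_j)$. By \eqref{eq.ej}, the sum is $\int_0^{\lambda(t)}g^\Phi_l\,d\nu+o(1)$. This proves (b) for $t\in\pi_n$. The continuity of $S$ and of the limit extends it to all $t$.
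\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.real}]
We may assume that the mesh tends to zero. Indeed, take $Y$ from Assumption \ref{ass.pi}, and let $\tau(t)$ be the multiple of $\max_{u\le t}|Y(u)-Y(0)|$ with $\tau(T)=T$. The partitions $\tau(\pi_n)$ have vanishing mesh. If $S$ and $\lambda$ have the required properties along them, then $S\circ\tau$ and $\lambda\circ\tau$ have these properties along $\pi$.

(i) By Lemma \ref{lem.star}, for each $s\in[0,1]$ there is a unit vector $v(s)$ with $\Theta(s):=(\theta(s),v(s))\in\cK_f(X(s))$. Take the lexicographically smallest one. Since $\cK_f$ has a closed graph, $\Theta$ is a bounded Borel function. Let $\bar\Theta_j$ be its $\nu$-average on $J_j$. Choose $s_j\in J_j$ such that $|\Theta(s_j)-\bar\Theta_j|$ is at most the $\nu$-average of $|\Theta-\bar\Theta_j|$ on $J_j$; if $\nu(J_j)=0$, choose $\bar\Theta_j$ and $s_j$ arbitrarily. By martingale convergence,
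\[
\sum_{j=l}^{2l-1}\int_{J_j}|\Theta-\Theta(s_j)|\,d\nu\le2\sum_{j=l}^{2l-1}\int_{J_j}|\Theta-\bar\Theta_j|\,d\nu\longrightarrow0 .
\]
Choose $a_j,b_j$ as in \eqref{eq.data}, with $\big(G_f(a_j,b_j),\frac{b_j-a_j}{|b_j-a_j|}\big)$ within $1/j$ of $\Theta(s_j)$. For $\Phi=|w\cdot(y-x)|^p$, $|y-x|^p$ and $R_f$, the functions $g^\Phi_l$ converge in $L^1(\nu)$ to $|w\cdot v|^p$, $1$ and $\theta$ respectively. By Lemma \ref{lem.construction}(b), the first two limits show that $S\in V_p(\pi)$ and that $S$ follows $(X,\nu)$. The third gives $\cR_n(f;t)\to\int_0^{\lambda(t)}\theta\,d\nu=\int_0^t\theta\circ\lambda\,d[S]^p$.

(ii) Make the same choices, but for $2^k\le j<2^{k+1}$ with $k$ odd, approximate $(0,v(s_j))$ instead of $\Theta(s_j)$. Lemma \ref{lem.star} allows this. The first two limits are unchanged, so $S$ follows $(X,\nu)$. Apply Lemma \ref{lem.construction}(a) with $l=2^k$, together with \eqref{eq.ej}. It shows that $\cR_{n_l}(f;T)$ tends to $0$ along odd $k$ and to $\int\theta\,d\nu$ along even $k$.

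(iii) Let $\omega_f(X(s_0))=\infty$, and fix a unit vector $v_0$. For each $k$ pick $j_k\in[2^k,2^{k+1})$ with $s_0\in J_{j_k}$. For all other $j$ choose data \eqref{eq.data} with $b_j-a_j$ parallel to $v_0$. By Lemma \ref{lem.taylor}, $G_f$ is unbounded on every ball centred at $X(s_0)$. Also $e_{j_k}\ge j_k^{-2}$ whichever pair is chosen. So we can take $s_{j_k}=s_0$ and choose $a_{j_k},b_{j_k}$ such that
\[
\Big|\sum_{2^k\le j<2^{k+1}}e_jG_f(a_j,b_j)\Big|\ge k .
\]
Since $\nu(J_{j_k})\to0$, the first two limits in (i) hold with $v\equiv v_0$. Thus $S$ follows $(X,\nu)$, and $\cR_n(f;T)$ is unbounded by Lemma \ref{lem.construction}(a).
\end{proof}

\section{The sharp exponent for fractional Brownian motion}\label{sec.fbm}

The paths just constructed carry their $p$-th variation on a Cantor set, and we do not control their modulus of continuity. We now ask what happens for the standard example. Let $B$ be a fractional Brownian motion on $[0,1]$ with $d$ independent components and Hurst index $H=1/p$. Let $\pi_n=\{k/n:0\le k\le n\}$, where $n$ runs through any fixed infinite set of positive integers; this includes the dyadic partitions. Put
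\[
\gamma=\alpha\min(1,d/p),\qquad s_*=m+\gamma .
\]

\begin{theorem}\label{thm.fbm}
Almost surely, the path $S=B$ has the following properties.
\begin{enumerate}[(i)]
\item Formula \eqref{eq.ito} holds for every $f\in C^m$ with $\Sigma_f^{s_*}=\emptyset$, and so for every $f\in C^s_\loc$ with $s>s_*$. If $d<p$, it holds for every $f\in C^{s_*}_\loc$ such that
\begin{equation}\label{eq.ae}
R_f(x,y)=o(|y-x|^{s_*})\ \text{ as }y\to x,\qquad\text{for Lebesgue-almost every }x .
\end{equation}
\item There is $f\in C^{s_*}_b$, depending on the path, for which $\Lambda_n(f;1)$ does not converge.
\end{enumerate}
In particular, \eqref{eq.ito} holds almost surely for all $f\in C^p_\loc(\R^d)$ if and only if $d<p$.
\end{theorem}

\subsection{Gaussian estimates}

Put $h=n^{-H}$, $W_u=h^{-1}B(u/n)$ and $\eta_i=W_{i+1}-W_i$. Then $W$ is a fractional Brownian motion on $[0,n]$; let $(\cF_u)$ be its natural filtration. We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$, and recall two classical facts.

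The first is local nondeterminism \cite{berman}. By the moving average representation \cite{MVN}, $\Var(W^1_{u'}\mid\cF_u)\ge c(u'-u)^{2H}$ for $u<u'$. Let $u_0<\dots<u_N$. Given $\cF_{u_0}$, the covariance matrix of the $N$ normalized increments has trace at most $N$ and determinant at least $c^N$. Its smallest eigenvalue is therefore bounded below:
\begin{equation}\label{eq.lnd}
\Var\Big(\sum_{l=1}^Nz_l(W^1_{u_l}-W^1_{u_{l-1}})\,\Big|\,\cF_{u_0}\Big)\ge c_N\sum_{l=1}^Nz_l^2(u_l-u_{l-1})^{2H}.
\end{equation}

The second is a law of large numbers. Almost surely, for all $t\in[0,1]$ and all continuous $F$ of polynomial growth,
\begin{equation}\label{eq.lln}
\frac1n\sum_{i<nt}F(\eta_i)\longrightarrow t\,\E F(\eta_0).
\end{equation}
For polynomial $F$, the variance of the left side is at most a constant times a negative power of $n$, since the correlations of the $\eta_i$ decay like $|i-i'|^{2H-2}$. Hypercontractivity and the Borel--Cantelli lemma give \eqref{eq.lln} for polynomials and rational $t$. The method of moments and monotonicity in $t$ give the general case. In particular $B\in V_p(\pi)$ almost surely.

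We estimate the remainder on exponentials, in the spirit of the Fourier analysis of occupation measures in \cite{berman,CG}. Let $\psi(z)=e^{\ii z}-\sum_{l=0}^m(\ii z)^l/l!$, so that $|\psi(z)|\le C\min(|z|^m,|z|^{m+1})$. For $1\leq k\le n$ put
\[
F_k(\xi)=\cR_n\big(e^{\ii\xi\cdot x};k/n\big)=\sum_{0\le i<k}e^{\ii h\xi\cdot W_i}\,\psi(h\xi\cdot\eta_i).
\]

\begin{lemma}\label{lem.moment}
Let $\rho(L)=L^{m+1-p/2}$ for $L\le1$ and $\rho(L)=L^m$ for $L\ge1$. For every integer $q\ge1$,
\[
\|F_k(\xi)\|_{2q}\le C_q\sqrt n\,\rho(h|\xi|).
\]
\end{lemma}
\begin{proof}
By rotation invariance we may take $d=1$ and $L=h\xi>0$. Expand $\E|F_k|^{2q}$ and order the indices. Each term has the form
\[
\E\Big[\exp\Big(\ii L\sum_{l=1}^{2q}\epsilon_lW_{i_l}\Big)\prod_{l=1}^{2q}\psi(\epsilon_lL\eta_{i_l})\Big],\qquad i_1\le\dots\le i_{2q},\quad\epsilon_l=\pm1,
\]
and each ordered tuple of indices occurs at most $(2q)!$ times. Condition on $\eta_{i_1},\dots,\eta_{i_{2q}}$. The modulus of the term is then seen to be at most $C_q\min(L^m,L^{m+1})^{2q}e^{-L^2V/2}$, where
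\[
V=\min_{z\in\R^{2q}}\Var\Big(\sum_l\epsilon_lW_{i_l}-\sum_lz_l\eta_{i_l}\Big).
\]
Write the variable inside in terms of the increments of $W$ between consecutive points of $\{0\}\cup\{i_l,i_l+1:l\le2q\}$. If $i_{l+1}>i_l+1$, the increment over $[i_l+1,i_{l+1}]$ has coefficient $\sum_{l'>l}\epsilon_{l'}$, which is an odd integer when $l$ is odd. So \eqref{eq.lnd} gives $V\ge c_q\sum_{l\text{ odd}}(i_{l+1}-i_l-1)_+^{2H}$. The sum of $e^{-L^2V/2}$ over the indices is therefore at most
\[
\Big(n\sum_{r\ge0}e^{-cL^2(r-1)_+^{2H}}\Big)^q\le C_q\,n^q(1+L^{-p})^q .\qedhere
\]
\end{proof}

Passing from moments to almost sure bounds loses a small power of $n$. Near the critical frequency $n^{1/d}$ we cannot afford this loss, and we use the following lemma instead.

\begin{lemma}\label{lem.conc}
Let $d<p$ and $0<\varepsilon<\min(1/8,1-Hd)$. Almost surely, for all large $n$ and all $K=2^j$ with $n^{1-\varepsilon}\le K^d\le n^2$,
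\[
\max_{k\le n}\int_{A_j}|F_k(\xi)|^2d\xi\le C\,nK^d(Kh)^{2m}.
\]
\end{lemma}
\begin{proof}
Put $L=Kh$, which is at least a fixed positive power of $n$. Fix $0\le\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $\chi=1$ on $\{1/2\le|z|\le2\}$. In the Hilbert space $\mathcal H=L^2(\chi(z)dz)$ consider
\[
\Psi_i(z)=L^{-m}e^{\ii Lz\cdot W_i}\psi(Lz\cdot\eta_i),\qquad0\le i<n .
\]
Since $F_k(Kz)=L^m\sum_{i<k}\Psi_i(z)$, we must bound the squared norms of these partial sums by $Cn$. It suffices to do so for even and odd indices separately.

Let $w_i=(1+|\eta_i|)^m$ and $\kappa(x)=(1+|x|)^{-d-1}$. We can write $\Psi_i(z)=\sum_{a=0}^1P_{i,a}(z)e^{\ii Lz\cdot W_{i+a}}$, where the $P_{i,a}$ are polynomials of degree at most $m$ with coefficients bounded by $Cw_i$. The Fourier transform of $\chi$ times a monomial decays rapidly, so
\begin{equation}\label{eq.inner}
|\langle\Psi_i,\Psi_k\rangle_{\mathcal H}|\le Cw_iw_k\sum_{a,b=0}^1\kappa\big(L(W_{k+b}-W_{i+a})\big).
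\end{equation}
Let $M_k=\Psi_{k-2}+\Psi_{k-4}+\cdots$, with $M_0=M_1=0$, and let $D_k=\operatorname{Re}\langle M_k,\Psi_k\rangle_{\mathcal H}$. For $k\geq 2$, $M_k$ is $\cF_{k-1}$-measurable and $D_k$ is $\cF_{k+1}$-measurable. With $\equiv$ denoting congruence modulo $2$,
\begin{equation}\label{eq.square}
\|M_k+\Psi_k\|_{\mathcal H}^2=\sum_{i\le k,\ i\equiv k}\big(\|\Psi_i\|_{\mathcal H}^2+2D_i\big).
\end{equation}
By \eqref{eq.lln}, $\sum_i\|\Psi_i\|^2_{\mathcal H}\le C\sum_iw_i^2\le Cn$ for large $n$. It remains to bound the sums of the $D_i$.

Let $0=r_0<r_1<\dots<r_N\leq n$. The density of $W_{r_l}$ given $\cF_{r_{l-1}}$ is at most $C(r_l-r_{l-1})^{-Hd}$, so
\[
\E\prod_{l=1}^N\kappa(LW_{r_l})\le\prod_{l=1}^NCL^{-d}(r_l-r_{l-1})^{-Hd}.
\]
We have $\kappa\le1$, $Hd<1$ and $L^{-d}n^{1-Hd}=n/K^d\le n^\varepsilon$. Expanding the $q$-th power therefore gives $\|\sum_{r=1}^n\kappa(LW_r)\|_q\le C_qn^\varepsilon$ for every $q$. The process $(W_k-W_{k-r})_{r\le k}$ has the law of $(W_r)_{r\le k}$, and $\|\max_iw_i^2\|_q\le C_qn^{1/8}$ for every $q$. Since $i+a<k+b$ whenever $i\le k-2$, \eqref{eq.inner} yields
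\[
\|D_k\|_q\le C_qn^{1/4}.
\]

By \eqref{eq.lnd}, given $\cF_{k-1}$ and $\eta_k$, the components of $W_k$ are independent Gaussians with variance at least $c$. Hence $|\E[\Psi_k(z)\mid\cF_{k-1}]|\le Ce^{-cL^2}\E[w_k\mid\cF_{k-1}]$ on the support of $\chi$, and
\[
\|\E[D_k\mid\cF_{k-1}]\|_q\le C_qne^{-cL^2}\le C_q/n .
\]
For $k$ of a fixed parity, the variables $D_k-\E[D_k\mid\cF_{k-1}]$ are martingale differences. The Burkholder--Davis--Gundy and Minkowski inequalities give
\[
\Big\|\max_k\Big|\sum_{i\le k,\ i\equiv k}D_i\Big|\Big\|_q\le C_qn^{3/4}.
\]
The maximum thus exceeds $n$ with probability at most $C_qn^{-q/4}$. There are $O(\log n)$ values of $K$. Taking $q=8$, the Borel--Cantelli lemma and \eqref{eq.square} finish the proof.
\end{proof}

\subsection{Validity of the formula}

\begin{proof}[Proof of Theorem \ref{thm.fbm}(i)]
If $d>p$, then $s_*=p$ and the claim follows from Theorem \ref{thm.main}. Let $d<p$. Then $\gamma=d(1-mH)$. Put $\beta=mH-1/2$, which is positive because $p<2m$, and note that $d/2-\gamma=d\beta$. Fix $\varepsilon$ as in Lemma \ref{lem.conc}, and define
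\[
Z_{n,j}=2^{-js_*}\max_{k\le n}\|F_k\|_{L^2(A_j)} .
\]
Lemma \ref{lem.moment} and Minkowski's inequality give
\[
\|Z_{n,j}\|_{2q}\le C_qn^{1/(2q)}b_n(2^j),\qquad b_n(K)=K^{d/2-s_*}\sqrt n\,\rho(Kh).
\]
For $K\ge1/h$ we have $b_n(K)=(K^d/n)^\beta$. On $[1,1/h]$ the function $b_n$ is monotone, with $b_n(1)=h^{m+1-p}$. Since $h^{-d}\le n^{1-\varepsilon}$, it follows that $b_n(K)\le\max(h^{m+1-p},n^{-\varepsilon\beta})$ whenever $1\le K^d\le n^{1-\varepsilon}$. Take $q$ large and use the Borel--Cantelli lemma. Together with Lemma \ref{lem.conc}, this shows that almost surely
\begin{equation}\label{eq.Z}
\sum_{2^{jd}\le n^{1-\varepsilon}}Z_{n,j}\to0,\qquad Z_{n,j}\le C(2^{jd}/n)^\beta\quad\text{for large $n$ and }n^{1-\varepsilon}\le2^{jd}\le n^2 .
\end{equation}
Fix a path satisfying \eqref{eq.lln} and \eqref{eq.Z}. The rest of the argument is deterministic.

Let $f\in C^{s_*}_\loc$ satisfy \eqref{eq.ae}; this includes the case $\Sigma^{s_*}_f=\emptyset$. Multiplying by a smooth cutoff equal to $1$ near the path, we may assume that $f$ has compact support. The $L^2$ norm of $x\mapsto G^{s_*}_f(x,x-z)$ is bounded uniformly in $z\neq0$, and by \eqref{eq.ae} and dominated convergence it tends to zero as $z\to0$. So \eqref{eq.Qj} and Minkowski's inequality give
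\[
\delta_j:=2^{js_*}\|Q_jf\|_{L^2}\longrightarrow0 .
\]
We have two bounds for each dyadic block. Fourier inversion and the Cauchy--Schwarz inequality give
\[
|\cR_n(Q_jf;k/n)|\le C\delta_jZ_{n,j}.
\]
Taylor's formula, \eqref{eq.LP} and \eqref{eq.lln} give, for large $n$,
\[
|\cR_n(Q_jf;k/n)|\le C\|\nabla^mQ_jf\|_\infty\,h^m\sum_i|\eta_i|^m\le C2^{-j\gamma}nh^m=C(2^{jd}/n)^{-\gamma/d}.
\]
Fix $A>1$. Use the first bound when $2^{jd}\le An$ and the second otherwise. By \eqref{eq.Z}, for large $n$,
\[
\max_{k\le n}|\cR_n(f;k/n)|\le o(1)+CA^\beta\sup_{2^{jd}\ge n^{1-\varepsilon}}\delta_j+CA^{-\gamma/d}.
\]
Let $n\to\infty$ and then $A\to\infty$. For $t\notin\pi_n$ there is one more term, which is $O(\osc(B,\pi_n)^{s_*})$.
\end{proof}

\subsection{Divergence at the critical exponent}

We first show that, for a fixed path, convergence on a whole H\"older space is automatically uniform. The proof is the gliding hump argument behind Schur's theorem on weak convergence in $\ell^1$.

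\begin{proposition}\label{prop.schur}
Let $\pi$ be any partition sequence, $S\in V_p(\pi)$ and $m<s<m+1$. Then $\Lambda_n(f;T)$ converges for every $f\in C^s_b$ if and only if $\sup_{\|f\|_{C^s}\le1}|\cR_n(f;T)|\to0$.
\end{proposition}
\begin{proof}
Sufficiency is clear. Suppose that for some $\varepsilon>0$ and infinitely many $n$ there is $g_n$ with $\|g_n\|_{C^s}\le1$ and $\cR_n(g_n;T)\ge\varepsilon$. Put $c_{n,j}=\sup_{\|g\|_{C^s}\le1}|\cR_n(Q_jg;T)|$. By Taylor's formula and \eqref{eq.LP},
\[
c_{n,j}\le C2^{j(l-s)}\sum_{[u,u']\in\pi_n}|S(u')-S(u)|^l\qquad\text{for }l=m\text{ and }l=m+1 .
\]
So $\sum_jc_{n,j}<\infty$ for each $n$, and $c_{n,j}\to0$ as $n\to\infty$ for each $j$, because $m+1>p$. We can therefore choose, alternately, integers $0=j_1<j_2<\cdots$ and indices $n_1<n_2<\cdots$ among those above, such that $\sum_{j\notin[j_k,j_{k+1})}c_{n_k,j}\le\varepsilon/4$. By Section \ref{sec.LP}, the function
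\[
f=\sum_k(-1)^k\sum_{j_k\le j<j_{k+1}}Q_jg_{n_k}
\]
belongs to $C^s_b$. It satisfies $(-1)^k\cR_{n_k}(f;T)\ge\varepsilon/2$ for all $k$, so $\Lambda_n(f;T)$ does not converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fbm}(ii)]
Fix $0<\delta<1$ and let $r=\delta n^{-1/\min(d,p)}$. Call $i\in\{0,\dots,n-1\}$ \emph{good} if $|\eta^1_i|\ge\delta$ and $|B(i/n)-B(k/n)|>2r$ for all $k\ne i$ in $\{0,\dots,n\}$. Since $Hd\ne1$,
\[
\mathbb P(i\text{ is not good})\le C\delta+C(r/h)^d\sum_{l=1}^nl^{-Hd}\le C\delta .
\]
By Markov's inequality, at least $n/2$ indices are good with probability at least $1-C\delta$. By Fatou's lemma, the probability that this happens for infinitely many $n$ is also at least $1-C\delta$.

Take $\phi\in C_c^\infty(U(0,1))$ with $\phi(x)=x_1^m$ near $0$. For such $n$ put
\[
g_n(x)=r^{s_*}\sum_{i\text{ good}}\operatorname{sgn}(\eta_i^1)^m\,\phi\Big(\frac{x-B(i/n)}r\Big).
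\]
The summands have disjoint supports, so $\|g_n\|_{C^{s_*}}\le C$. If $i$ is good, then $g_n(x)=\operatorname{sgn}(\eta_i^1)^mr^\gamma(x_1-B^1(i/n))^m$ near $B(i/n)$. Near every other point $B(k/n)$, the function $g_n$ vanishes. Since $\gamma/\min(d,p)=1-mH$,
\[
-\cR_n(g_n;1)=\Lambda_n(g_n;1)=r^\gamma h^m\sum_{i\text{ good}}|\eta^1_i|^m\ge\tfrac12\,r^\gamma h^mn\,\delta^m=\tfrac12\,\delta^{s_*}.
\]
Proposition \ref{prop.schur} now gives the required $f$ on an event of probability at least $1-C\delta$. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
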